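\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
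\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Composition factors of Whittaker modules for Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the submodule lattices and composition multiplicities of standard Whittaker modules in terms of Verma modules. This is done for every symmetrizable Kac--Moody algebra, every Whittaker function and every level. When the support of the Whittaker function has components of infinite type, a phenomenon with no finite-dimensional analogue occurs. Every Whittaker module is then parabolically induced from the Levi subalgebra obtained by deleting the neighbours of these components, and this induction creates no new submodules for any value of the parameters. It follows that the multiplicities are those of Verma modules over a smaller Kac--Moody algebra. We obtain a Kazhdan--Lusztig formula and a necessary and sufficient condition for simplicity.
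\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Whittaker modules over a complex semisimple Lie algebra was built in three stages. Kostant \cite{Ko} treated non-degenerate Whittaker functions. McDowell \cite{Mc} allowed degenerate ones, and obtained the simple modules as quotients of standard modules induced from a Levi subalgebra. Mili\v ci\'c and Soergel \cite{MS} and Backelin \cite{Ba} then computed the composition factors of the standard modules by means of Kazhdan--Lusztig polynomials. Geometric proofs were given in \cite{Ro,Zh}.

For infinite-dimensional Lie algebras, attention has centred on constructing and classifying simple modules; see \cite{BM,GZ,MZ}. Adamovi\'c, L\"u and Zhao \cite{ALZ} classified the simple Whittaker modules of type $A_1^{(1)}$. The non-degenerate ones of type $A_N^{(1)}$ were classified in \cite{CGLW}, and modules of higher order were studied in \cite{FGXZ}. Already in \cite{ALZ}, the degenerate simple modules of noncritical level are described only as quotients of standard modules.

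The purpose of this paper is to carry out the third stage for all symmetrizable Kac--Moody algebras. The Levi subalgebra attached to a Whittaker function can now be infinite-dimensional. In that case the method of \cite{MS,Ba}, which rests on tensoring with finite-dimensional modules, breaks down (Proposition \ref{tensor}), and the answer has a different form.

We now state the results. Let $\g=\n_-\oplus\h\oplus\n_+$ be a symmetrizable Kac--Moody algebra with Chevalley generators $e_i,f_i$ $(i\in I)$. Let $\eta:\n_+\to\C$ be a Lie algebra homomorphism. We attach to $\eta$ four subsets of the Dynkin diagram:
\begin{itemize}
\item the support $J=\{i\in I\mid \eta(e_i)\neq0\}$;
\item the union $S$ of the connected components of $J$ which are not of finite type;
\item the remaining part $J_0=J\setminus S$;
\item the set $K$ of vertices which neither lie in $S$ nor are joined to $S$.
\end{itemize}
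Thus $J_0\subset K$. The Levi subalgebra $\m$ with simple roots $S\cup K$ is a direct sum $\fs\oplus\fk$ of Kac--Moody algebras with diagrams $S$ and $K$. Let $\fu$ be the nilradical of the corresponding parabolic subalgebra, and let $\Ind$ denote parabolic induction from $\m$ to $\g$.

\begin{theorem}\label{main1}
The functor $\Ind$ is an equivalence from the category of Whittaker $\m$--modules of type $\eta$ to the category of Whittaker $\g$--modules of type $\eta$. Its inverse is $V\mapsto V^{\fu}$. For every Whittaker $\m$--module $N$, the map $N'\mapsto\Ind N'$ is a bijection from the submodules of $N$ to the submodules of $\Ind N$. In particular, $\Ind N$ is simple if and only if $N$ is simple.
\end{theorem}

No genericity is assumed here, and no finiteness of the action of any centre.

A standard module is a module induced from a simple Whittaker module over the Levi subalgebra with simple roots $J$. It has the form $M(R,\lambda)$, where $R$ is a simple non-degenerate Whittaker $\fs$--module and $\lambda$ is a weight of $\fk$ (Section \ref{standard}). It has a unique simple quotient $L(R,\lambda)$.

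Let $M_\fk(\lambda)$ and $L_\fk(\lambda)$ be the Verma module and the simple highest weight module over $\fk$. For $T\subset I$ let $\Delta^T_+$ be the set of positive roots supported in $T$, and let $Q^T$ be the lattice they span. We call a weight $\mu$ \emph{antidominant} if $(\mu+\rho)(\beta^\vee)\notin\Z_{>0}$ for all $\beta\in\Delta_+^{J_0}$.

\begin{theorem}\label{main2}
Let $M(R,\lambda)$ be any standard module.
\begin{itemize}
\item[(1)] There is a surjection $\Phi$ from the submodules of $M_\fk(\lambda)$ onto the submodules of $M(R,\lambda)$ which preserves sums and intersections. We have $\Phi(X)=\Phi(X')$ if and only if $(X+X')/(X\cap X')$ has no subquotient $L_\fk(\mu)$ with $\mu$ antidominant.
\item[(2)] Every simple subquotient of $M(R,\lambda)$ is isomorphic to $L(R,\mu)$ for a unique antidominant $\mu\in\lambda+Q^K$. For all such weights $\mu$,
$$[M(R,\lambda):L(R,\mu)]=[M_\fk(\lambda):L_\fk(\mu)].$$
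\item[(3)] The module $M(R,\lambda)$ is simple if and only if
$$2(\lambda+\rho\,|\,\beta)\neq n(\beta\,|\,\beta)\qquad\text{for all } n\in\Z_{>0},\ \beta\in\Delta_+^K\setminus\Delta_+^{J_0}.$$
\end{itemize}
\end{theorem}

Let $W_K\supset W_0$ be the Weyl groups of $K$ and $J_0$.

\begin{corollary}\label{KL}
Let $\Lambda$ be a dominant integral weight of $\fk$ and let $x\in W_K$. Every simple subquotient of $M(R,x\cdot\Lambda)$ has the form $L(R,y\cdot\Lambda)$, where $y\in W_K$ is the longest element of $W_0y$. For such $y$,
$$[M(R,x\cdot\Lambda):L(R,y\cdot\Lambda)]=P_{x,y}(1),$$
where $P_{x,y}$ is the Kazhdan--Lusztig polynomial of $W_K$.
\end{corollary}

So the components of infinite type erase themselves and their neighbours from the Kazhdan--Lusztig combinatorics. For example, over a hyperbolic algebra \emph{every} standard module is simple as soon as $J$ is not of finite type. For an affine algebra, twisted or not, Theorem \ref{main2} covers all degenerate Whittaker functions at all levels, including the critical one.

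To our knowledge, supports of infinite type have not been treated in this way before. The proof of Theorem \ref{main1} has two steps. A leading term computation reduces it to the injectivity of $\ad F$ on the opposite nilradical, where $F$ is the element dual to $\eta|_\fs$. This injectivity then follows from the positivity of the Hermitian form on $\n_-$. Leading term arguments are also used in \cite{MZ,ALZ}. Positivity has been applied in a similar spirit to imaginary root vectors in \cite{Ma} and to the principal $\mathfrak{so}(1,2)$--subalgebra in \cite{NO}.

For the part $J_0$ we adapt Backelin's functor \cite{Ba} and use Soergel's Endomorphismensatz \cite{So}. For affine algebras, degenerate Whittaker categories have also been studied in connection with $W$--algebras and localization \cite{Ar,CD,DR}, so some affine cases of Theorem \ref{main2}\,(2) will be familiar to experts.

Two limits of the results should be mentioned. We do not classify the modules $R$; the theorems hold for each of them. Also, some simple Whittaker modules are not quotients of standard modules, such as the modules of critical level with free action of $d$ found in \cite{ALZ}. These are covered by Theorem \ref{main1}, but not by Theorem \ref{main2}.

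\section{Preliminaries}

\subsection{Kac--Moody algebras}\label{KM}
We follow \cite{K}, with $a_{ij}=\alpha_j(\alpha_i^\vee)$. The simple roots are linearly independent, and so are the simple coroots. We allow $\h$ to be enlarged by a central summand. The invariant form $(\cdot|\cdot)$ pairs $\g_\beta$ and $\g_{-\beta}$ non-degenerately, and every root has connected support. We need two further facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 4.3]{K}. If $T\subset I$ is connected and not of finite type, there are real numbers $u_j>0$ $(j\in T)$ with $\sum_{j\in T}u_ja_{ji}\le0$ for all $i\in T$.
\item[(F2)] \cite[\S2.7, Theorem 11.7]{K}. There is a Hermitian form on $\g$ for which $\ad e_i$ is adjoint to $\ad f_i$ and which is positive definite on $\n_-$. Every integrable simple highest weight module has a positive definite Hermitian form for which $e_i$ is adjoint to $f_i$.
\end{itemize}

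For $T\subset I$ write $\g=\fu_T^-\oplus\fl_T\oplus\fu_T$, where $\fl_T\supset\h$ is the Levi subalgebra with simple roots $T$. For an $\fl_T$--module $N$, with $\fu_T$ acting by zero, set
$$\Ind_TN=U(\g)\otimes_{U(\fl_T\oplus\fu_T)}N=U(\fu_T^-)\otimes N .$$
This functor is exact. The module $\Ind_T N$ is graded by \emph{depth}, the number of factors $f_i$ with $i\notin T$. The algebra $\fl_T$ preserves the depth and root vectors of $\fu_T$ lower it. Hence every nonzero submodule of $\Ind_TN$ contains a nonzero $\fu_T$--invariant vector.

\subsection{Verma modules}\label{Verma}
For a module $M$ and a simple module $L$, let $[M:L]$ be the supremum, over all finite filtrations of $M$, of the number of factors isomorphic to $L$. This number is additive in short exact sequences. For Verma modules it is the usual multiplicity \cite[\S9.6]{K}. We use two known results.
\begin{itemize}
\item[(F3)] \cite{KK}. The Verma module $M(\lambda)$ is simple if and only if $2(\lambda+\rho|\beta)\ne n(\beta|\beta)$ for all positive roots $\beta$ and all $n\in\Z_{>0}$.
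\item[(F4)] \cite{Ca,Ka,KT1}. For $\Lambda$ dominant integral and $x$ in the Weyl group, $\operatorname{ch}M(x\cdot\Lambda)=\sum_{y\geq x}P_{x,y}(1)\operatorname{ch}L(y\cdot\Lambda)$.
\end{itemize}

\subsection{Whittaker modules over a reductive Lie algebra}\label{reductive}
Let $\fl$ be a finite-dimensional reductive Lie algebra, and let $\eta$ be a Whittaker function which is nonzero on all its simple root vectors $e_j$. A vector is \emph{$\eta$--finite} if it is killed by all sufficiently long products of the operators $e_j-\eta(e_j)$. Let $\Wh(V)$ be the common kernel of these operators in a module $V$. Let $Z(\fl)$ be the centre of $U(\fl)$.

For $X$ in the BGG category $\cO(\fl)$, let $\overline X$ be the direct product of its weight spaces. Let $\Gamma X\subset\overline X$ be the submodule of $\eta$--finite vectors. A weight $\mu$ is antidominant if $(\mu+\rho)(\beta^\vee)\notin\Z_{>0}$ for all positive roots $\beta$ of $\fl$.
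\begin{itemize}
\item[(F5)] \cite{Ko,Sk}. The functor $\Wh$ is an equivalence from the $\fl$--modules consisting of $\eta$--finite vectors to the $Z(\fl)$--modules. In particular, there is exactly one nonzero Whittaker module $Y(\lambda)$ with the central character of $M_\fl(\lambda)$. It is simple, and $\dim\Wh Y(\lambda)=1$.
\item[(F6)] \cite[Lemma 3.2, Proposition 6.9]{Ba}. The functor $\Gamma$ is exact and $\Gamma M_\fl(\lambda)\cong Y(\lambda)$. The module $\Gamma L_\fl(\lambda)$ is $Y(\lambda)$ if $\lambda$ is antidominant, and is zero otherwise.
\item[(F7)] \cite[Endomorphismensatz]{So}. If $\mu$ is antidominant and $P$ is the projective cover of $L_\fl(\mu)$ in $\cO(\fl)$, then $Z(\fl)\to\End P$ is surjective.
\end{itemize}

For a finite-dimensional module $E\in\cO(\fl)$ we have
\begin{equation}\label{tensorid}
\Gamma(E\otimes X)=E\otimes\Gamma X\quad\text{inside}\quad\overline{E\otimes X}=E\otimes\overline X .
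\end{equation}
Indeed, the inclusion $\supset$ holds because the $e_j$ act nilpotently on $E$. For the opposite inclusion, tensor an $\eta$--finite vector with any vector of $E^*$ and contract.

\begin{lemma}\label{sub-red}
Assume that the weights of $X\in\cO(\fl)$ lie in one coset of the root lattice. Then every submodule of $\Gamma X$ equals $\Gamma X'$ for some submodule $X'\subset X$.
\end{lemma}

\begin{proof}
We may assume that $X$ has a single generalized central character. By the hypothesis on the weights, $X$ then lies in one block. This block has exactly one antidominant highest weight $\mu$ \cite[\S\S3.4, 3.5, 4.9]{Hu}. Let $P$ be the projective cover of $L_\fl(\mu)$.

By (F5) and (F6), the functor $\Wh\Gamma$ is exact. It is one-dimensional on $L_\fl(\mu)$ and zero on the other simple modules of the block. Choose $\xi\in\Wh\Gamma P$ with nonzero image in $\Wh\Gamma L_\fl(\mu)$. Then
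$$\Hom(P,X)\longrightarrow\Wh\Gamma X,\qquad \psi\longmapsto\Gamma(\psi)\,\xi,$$
is a $Z(\fl)$--linear morphism of exact functors on the block. It is bijective on simple modules, hence bijective on all modules.

By (F5), a submodule of $\Gamma X$ is determined by its Whittaker vectors. These form a $Z(\fl)$--submodule $D\subset\Hom(P,X)$. Put $X'=\sum_{\psi\in D}\psi(P)$. Since $P$ is projective, $\Hom(P,X')=D\circ\End P$, and this equals $D$ by (F7). So the given submodule is $\Gamma X'$.
\end{proof}

\section{Whittaker modules}

\subsection{Definitions}
A \emph{Whittaker vector of type $\eta$} is a nonzero vector $w$ with $xw=\eta(x)w$ for all $x\in\n_+$. A \emph{Whittaker module} is a module generated by such a vector. We use the same terms for the subalgebras below, with $\eta$ restricted. The function $\eta$ vanishes on all non-simple root spaces.

Let $J,S,J_0,K$ be as in the Introduction. Set $\m=\fl_{S\cup K}$, $\fu=\fu_{S\cup K}$ and $\fu^-=\fu^-_{S\cup K}$. Note that $\eta(\fu)=0$.

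The subspaces $\bigcap_{i\in K}\ker\alpha_i$ and $\bigcap_{j\in S}\ker\alpha_j$ together span $\h$. The first contains the coroots $\alpha_j^\vee$ $(j\in S)$ and the second contains the coroots $\alpha_i^\vee$ $(i\in K)$. Complete these coroots to a basis of $\h$ by vectors from the two subspaces. This gives a decomposition $\h=\h_S\oplus\ft$, with $\h_S$ in the first subspace and $\ft$ in the second. If $S=\emptyset$, we take $\ft=\h$. We obtain a direct sum of Lie algebras
$$\m=\fs\oplus\fk,$$
where $\fs$ and $\fk$ are Kac--Moody algebras with diagrams $S$, $K$ and Cartan subalgebras $\h_S$, $\ft$. Moreover $\fl_J=\fs\oplus\fl$, where $\fl\subset\fk$ is the finite-dimensional Levi subalgebra with simple roots $J_0$. The results of Section \ref{reductive} apply to $\fl$.

\subsection{Standard modules}\label{standard}
All simple modules that occur have countable dimension, so their endomorphisms are scalars.

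Let $Y$ be a simple Whittaker $\fl_J$--module. Then $Z(\fl)$ acts on $Y$ by a character. By (F5), a Whittaker vector generates over $\fl$ a copy of $Y(\lambda)$ for some $\lambda\in\ft^*$. Since $\fs$ commutes with $\fl$, the $\fl$--module $Y$ is a sum of such copies. Hence $Y=R\otimes Y(\lambda)$ for a simple Whittaker $\fs$--module $R$. Conversely, every such tensor product is a simple Whittaker $\fl_J$--module. We define the \emph{standard module}
$$M(R,\lambda)=\Ind_J\bigl(R\otimes Y(\lambda)\bigr).$$

The centre of $\fl_J$ acts semisimply on $M(R,\lambda)$, and its weights separate different depths. So $M(R,\lambda)$ has a un/ique maximal submodule. Let $L(R,\lambda)$ be the simple quotient. Its $\fu_J$--invariants are $R\otimes Y(\lambda)$. Therefore
\begin{equation}\label{iso}
L(R,\lambda)\cong L(R',\mu)\iff R\cong R'\ \text{ and }\ \mu\in W_0\cdot\lambda .
\end{equation}

Every simple Whittaker module $V$ in which the centre of $\fl_J$ has an eigenvector is some $L(R,\lambda)$. Indeed, this centre then acts semisimply on $V$, and the weight components of a Whittaker vector are Whittaker vectors. So $V$ is generated by a Whittaker vector $w$ which is a weight vector for the centre. The weight space containing $w$ is $U(\fl_J)w$. It is killed by $\fu_J$, and it is simple over $\fl_J$ because $V$ is simple.

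\section{Supports of infinite type: proof of Theorem \ref{main1}}

\subsection{A criterion for induction to preserve submodules}\label{general}
We work in a setting which also covers Whittaker functions of higher order. Let $\g=\fu^-\oplus\m\oplus\fu$ be any standard parabolic decomposition, and write $\Ind$ for the corresponding induction. Choose integers $s_i\geq0$ and grade $\g=\bigoplus_r\g[r]$ by $\deg e_i=s_i=-\deg f_i$. Fix $q\ge1$ and $F\in\m[-q]$, and put
$$\phi=(F|\cdot),\qquad \fa=\bigoplus_{r\geq q}\m[r].$$
The functional $\phi$ vanishes on $\fu$, on $\fu^-$, and on $\m[r]$ for $r\neq q$. In particular it is a character of $\fa$.

A \emph{$\phi$--vector} is a nonzero vector $v$ with $zv=\phi(z)v$ for all $z\in\fa$. Let $\cW$ be the category of $\m$--modules in which each vector is killed by all sufficiently long products of operators $z-\phi(z)$, $z\in\fa$. It is closed under sums and subquotients, and each of its nonzero objects contains a $\phi$--vector.

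For $n\geq0$, let $U_n$ be the component of degree $-n$ of $U(\fu^-)$.

\begin{lemma}\label{W}
{\rm(i)} An $\m$--module generated by $\phi$--vectors belongs to $\cW$.

{\rm(ii)} If $N\in\cW$, then $\Ind N\in\cW$ as an $\m$--module.
\end{lemma}

\begin{proof}
(i) Let $v$ be a $\phi$--vector. Let $V_p$ be the span of the vectors $z_1\cdots z_kv$ with $z_i\in\m[r_i]$ and $\sum(q-r_i)\le p$. Replacing two adjacent factors by their bracket lowers this sum by $q$. If the sum is negative, then some $r_i>q$, and that factor kills $v$. Moving it to the right and using induction on $k$, we get $V_p=0$ for $p<0$. For $z\in\fa$,
$$(z-\phi(z))\,z_1\cdots z_kv=\sum_iz_1\cdots[z,z_i]\cdots z_kv .$$
So $z-\phi(z)$ maps $V_p$ to $V_{p-q}$, and (i) follows.

(ii) On $U(\fu^-)\otimes N$ the operator $z-\phi(z)$ acts as $\ad z\otimes1+1\otimes(z-\phi(z))$. Any product of more than $n$ operators $\ad z$ with $z\in\fa$ kills $U_n$.
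\end{proof}

\begin{proposition}\label{key}
Assume that $\ad F$ is injective on $\fu^-$. Then $(\Ind N)^{\fu}=1\otimes N$ for every $N\in\cW$.
\end{proposition}

\begin{proof}
The space $(\Ind N)^\fu$ is graded by depth, and each component is an $\m$--submodule. Suppose that a component of positive depth is nonzero. By Lemma \ref{W}, it contains a $\phi$--vector
$$v=\sum_{n\le t}v_n,\qquad v_n\in U_n\otimes N,\quad v_t\ne0 .$$
For $z\in\m[r]$ with $r\geq q$, the component of the equation $zv=\phi(z)v$ in $U_n\otimes N$ reads
$$(1\otimes z)v_n+(\ad z\otimes1)v_{n+r}=\phi(z)v_n.$$
Hence
\begin{equation}\label{eig}
(1\otimes z)v_n=\phi(z)v_n\qquad\text{if } z\in\m[r],\ r\ge q,\ n+r>t .
\end{equation}

Fix $x\in\fu[s]$ and a homogeneous basis $\{z_a\}$ of $\m$, with $z_a\in\m[r_a]$. We have $\g\,U(\fu^-)\subset U(\fu^-)\,\g$. By the PBW theorem there are therefore unique linear operators $A,A_a$ on $U(\fu^-)$ such that
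$$xw\equiv A(w)+\sum_aA_a(w)z_a \pmod{U(\g)\fu},\qquad w\in U(\fu^-).$$
They satisfy $A(U_n)\subset U_{n-s}$ and $A_a(U_n)\subset U_{n-s+r_a}$. The element $x$ acts on $\Ind N$ as $A\otimes1+\sum_aA_a\otimes z_a$.

Since $v_n=0$ for $n>t$, the component of $xv$ in $U_{t-s+q}\otimes N$ is
$$\sum_{a:\ r_a\ge q}(A_a\otimes z_a)\,v_{t+q-r_a}.$$
Formula \eqref{eig} applies to every term, and $\phi(z_a)=0$ unless $r_a=q$. As $xv=0$, we obtain
\begin{equation}\label{D}
(D_x\otimes1)v_t=0,\qquad\text{where } D_x=\sum_a\phi(z_a)A_a .
\end{equation}

Next we compute the leading term of $D_x$ for the PBW filtration $U^{\le p}$ of $U(\fu^-)$. For $y_1,\dots,y_p\in\fu^-$,
$$x\,y_1\cdots y_p\equiv y_1\cdots y_p\,x+\sum_iy_1\cdots\widehat{y_i}\cdots y_p\,[x,y_i]\pmod{U^{\le p-2}\,\g}.$$
So $D_x$ maps $U^{\le p}$ to $U^{\le p-1}$. The induced operator on the symmetric algebra $\operatorname{Sym}(\fu^-)$ is the derivation $\partial_x$ given by
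$$\partial_x(y)=\phi([x,y])=-(x\,|\,[F,y]),\qquad y\in\fu^- .$$

Let $\bar v\in\operatorname{Sym}^p(\fu^-)\otimes N$ be the nonzero leading term of $v_t$. We have $p\ge1$, because $v$ has positive depth. By \eqref{D}, $(\partial_x\otimes1)\bar v=0$ for all $x\in\fu$.

The form pairs $\fu$ and $\fu^-$ non-degenerately, and $\ad F$ is injective on $\fu^-$. Hence the functionals $y\mapsto\partial_x(y)$ restrict to all linear functionals on any finite-dimensional subspace of $\fu^-$. Thus all partial derivatives of $\bar v$ vanish. Since $\bar v$ is homogeneous of degree $p\geq1$, we get $\bar v=0$, a contradiction.
\end{proof}

\begin{theorem}\label{lattice}
Assume that $\ad F$ is injective on $\fu^-$. Then $\Ind$ is fully faithful on $\cW$. For every $N\in\cW$, the map $N'\mapsto\Ind N'$ is a bijection from the submodules of $N$ to the submodules of $\Ind N$.
\end{theorem}

\begin{proof}
By adjunction and Proposition \ref{key},
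$$\Hom_\g(\Ind N_1,\Ind N_2)=\Hom_\m\bigl(N_1,(\Ind N_2)^\fu\bigr)=\Hom_\m(N_1,N_2).$$
Let $V\subset\Ind N$ be a submodule and put $N'=V\cap(1\otimes N)$. Then $\Ind N'\subset V$. The submodule $V/\Ind N'$ of $\Ind(N/N')$ meets $1\otimes(N/N')$ in zero. By Proposition \ref{key} it has no nonzero $\fu$--invariant vector, so it is zero. Thus the map is surjective. It is injective because $\Ind N'\cap(1\otimes N)=N'$.
\end{proof}

\subsection{Injectivity}\label{inject}
We return to $\m=\fl_{S\cup K}$. Take $q=1$, with $s_j=1$ for $j\in S$ and $s_i=0$ otherwise. Then $\fa=\n_+\cap\fs$. Put
$$F=\sum_{j\in S}c_jf_j,\qquad c_j=\eta(e_j)/(f_j|e_j)\neq0 ,$$
so that $\phi=\eta$ on $\fa$.

\begin{lemma}\label{inj}
The operator $\ad F$ is injective on $\fu^-$.
\end{lemma}

\begin{proof}
Choose $u_j>0$ as in (F1) for each component of $S$, and put $h=\sum_{j\in S}u_j\alpha_j^\vee$. Then $\alpha_i(h)\le0$ for all $i\in I$. The inequality is strict for $i\notin S\cup K$, since such a vertex is joined to $S$. Every root of $\fu$ involves such a vertex. So all eigenvalues of $\ad h$ on $\fu^-$ are positive.

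Consider the operator which multiplies the root space of $-\sum n_i\alpha_i$ by $\prod_{j\in S}t_j^{n_j}$, where $t_j\in\C^*$. Conjugation by it multiplies $\ad f_j$ by $t_j$. We may therefore assume that $c_j=\sqrt{u_j}$.

Put $F^*=\sum_{j\in S}\sqrt{u_j}\,e_j$. Then $[F^*,F]=h$, and $\ad F^*$ is adjoint to $\ad F$ on $\fu^-$ for the form $\langle\cdot,\cdot\rangle$ of (F2). For $0\ne y\in\fu^-$ we get
$$\|[F,y]\|^2=\|[F^*,y]\|^2+\langle[h,y],y\rangle>0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Whittaker $\m$--modules belong to $\cW$ by Lemma \ref{W}\,(i). So Proposition \ref{key} and Theorem \ref{lattice} apply to them. Since $\eta(\fu)=0$, they induce to Whittaker $\g$--modules.

It remains to show that every Whittaker $\g$--module $V$ arises in this way. Let $N=U(\m)\otimes_{U(\n_+\cap\m)}\C_\eta$. Then $V$ is a quotient of
$$U(\g)\otimes_{U(\n_+)}\C_\eta=\Ind N .$$
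By Theorem \ref{lattice}, $V\cong\Ind(N/N')$ for a submodule $N'\subset N$.
\end{proof}

\section{Supports of finite type}\label{finite}

In this section we work with $\fk$, on which the support of $\eta$ is the set $J_0$ of finite type. Write $\fk=\fv^-\oplus\fl\oplus\fv$ for the parabolic decomposition, and let $\fz$ be the centre of $\fl$. Depth now refers to this decomposition. Let $M(\lambda,\eta)$ be the $\fk$--module induced from $Y(\lambda)$, and let $L(\lambda,\eta)$ be its simple quotient.

Each $f_i$ with $i\in K\setminus J_0$ generates an integrable highest weight module over $\fl$, which is finite-dimensional. These modules generate $\fv^-$. Hence the $\fz$--weight spaces of $\fk$ and of $U(\fv^-)$ are finite-dimensional.

Let $X$ be a subquotient of a Verma module over $\fk$, and let $X=\bigoplus_\nu X^\nu$ be its decomposition into $\fz$--weight spaces. By the previous paragraph, each $X^\nu$ lies in $\cO(\fl)$. Its $\ft$--weights lie in one coset of $Q^{J_0}$, because the simple roots are linearly independent. Put
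$$\Gamma X=\bigoplus_\nu\Gamma(X^\nu)\ \subset\ \bigoplus_\nu\overline{X^\nu}.$$
The space on the right is a $\fk$--module. By \eqref{tensorid}, applied to the $\fz$--weight spaces of $\fk$, the subspace $\Gamma X$ is a $\fk$--submodule. By (F6), $\Gamma$ is exact.

\begin{lemma}\label{values}
We have $\Gamma M_\fk(\mu)\cong M(\mu,\eta)$. The module $\Gamma L_\fk(\mu)$ is $L(\mu,\eta)$ if $\mu$ is antidominant, and is zero otherwise.
\end{lemma}

\begin{proof}
Multiplication $U(\fv^-)\otimes M_\fl(\mu)\to M_\fk(\mu)$ is an isomorphism of $\fl$--modules. By \eqref{tensorid} and (F6), multiplication $U(\fv^-)\otimes Y(\mu)\to\Gamma M_\fk(\mu)$ is bijective. Since $\fv$ kills $Y(\mu)$, the first assertion follows.

By exactness, $\Gamma L_\fk(\mu)$ is a quotient of $M(\mu,\eta)$. So it is generated by its part of depth zero, which is $\Gamma L_\fl(\mu)$. If $\mu$ is not antidominant, this part vanishes.

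If $\mu$ is antidominant, this part is the simple $\fl$--module $Y(\mu)$. A nonzero submodule of $\Gamma L_\fk(\mu)$ contains a nonzero $\fv$--invariant vector. The $\ft$--weight components of this vector are $\fv$--invariant vectors of $L_\fk(\mu)$, so they have depth zero. The submodule therefore meets $Y(\mu)$, and so it is the whole module.
\end{proof}

\begin{lemma}\label{series}
Let $X$ be a subquotient of $M_\fk(\lambda)$ and let $n\geq0$. Then $X$ has a finite filtration in which each factor is either some $L_\fk(\mu)$ or is concentrated in depths greater than $n$.
\end{lemma}

\begin{proof}
The part of $X$ of depth at most $n$ has finite length over $\fl$. We use induction on this length. If the part is nonzero, a vector of maximal $\ft$--weight in it is a highest weight vector for $\fk$. Let $X_1$ be the submodule it generates, and let $X_2$ be the maximal submodule of $X_1$. Then $X_1/X_2$ is simple, and the induction hypothesis applies to $X_2$ and to $X/X_1$.
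\end{proof}

\begin{proposition}\label{finite-main}
Let $\lambda\in\ft^*$.
\begin{itemize}
\item[(i)] Every submodule of $M(\lambda,\eta)$ equals $\Gamma X$ for a submodule $X\subset M_\fk(\lambda)$.
\item[(ii)] A subquotient $X$ of $M_\fk(\lambda)$ satisfies $\Gamma X=0$ if and only if it has no subquotient $L_\fk(\mu)$ with $\mu$ antidominant.
\item[(iii)] Every simple subquotient of $M(\lambda,\eta)$ is $L(\mu,\eta)$ for a unique antidominant $\mu\in\lambda+Q^K$. For all such $\mu$ we have $[M(\lambda,\eta):L(\mu,\eta)]=[M_\fk(\lambda):L_\fk(\mu)]$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A submodule $V$ is the sum of its $\fz$--weight spaces $V^\nu$. Since $\Gamma$ is exact, there is a largest $\fl$--submodule $X^\nu\subset M_\fk(\lambda)^\nu$ with $\Gamma X^\nu\subset V^\nu$. By Lemma \ref{sub-red}, $\Gamma X^\nu=V^\nu$.

Let $E$ be the $\fz$--weight space of $\fk$ of weight $\nu'$. Applying $\Gamma$ to the surjection $E\otimes X^\nu\to EX^\nu$ and using \eqref{tensorid}, we get
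$$\Gamma(EX^\nu)=E\,\Gamma X^\nu\subset V^{\nu+\nu'} .$$
By maximality, $EX^\nu\subset X^{\nu+\nu'}$. So $X=\bigoplus_\nu X^\nu$ is a $\fk$--submodule, and $\Gamma X=V$.

(ii) The ``only if'' part follows from exactness and Lemma \ref{values}. For the converse, Lemmas \ref{values} and \ref{series} show that $\Gamma X$ vanishes in depths at most $n$, for every $n$.

(iii) Suppose that $\mu,\mu'\in\lambda+Q^K$ are antidominant and $L(\mu,\eta)\cong L(\mu',\eta)$. Then $\mu'\in W_0\cdot\mu$, and hence $\mu'-\mu\in Q^{J_0}$. So $\mu$ and $\mu'$ lie in one orbit of the integral Weyl group for $\fl$. Such an orbit has only one antidominant weight, so $\mu=\mu'$.

Let $L$ be a simple subquotient of $M(\lambda,\eta)$, or one of the modules $L(\mu,\eta)$ in the statement. If $L$ is not a subquotient and has no $\fz$--weight in common with $M(\lambda,\eta)$, both multiplicities are zero. Otherwise choose $n$ so that $L$ has a $\fz$--weight which occurs in $M(\lambda,\eta)$ in depth at most $n$. Apply $\Gamma$ to the filtration of $M_\fk(\lambda)$ given by Lemma \ref{series}. The factors concentrated in depths greater than $n$ do not contribute to the multiplicity of $L$. The other factors are described by Lemma \ref{values}. The assertion follows from the additivity of multiplicities.
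\end{proof}

\section{Proof of Theorem \ref{main2} and Corollary \ref{KL}}

Fix $R$. For a $\fk$--module $N$ put $\Psi(N)=\Ind(R\otimes N)$. The $\m$--module $R\otimes N$ is generated by $\phi$--vectors, so it lies in $\cW$.

Since $R$ is simple and $\End_\fs R=\C$, the submodules of $R\otimes N$ are the $R\otimes N'$ with $N'\subset N$ a submodule, and $N\mapsto R\otimes N$ is fully faithful. By Theorem \ref{lattice} and Lemma \ref{inj}, the exact functor $\Psi$ is fully faithful and induces bijections on submodules. In particular it preserves simplicity and multiplicities. Induction in stages gives
$$M(R,\lambda)=\Psi\bigl(M(\lambda,\eta)\bigr),\qquad L(R,\lambda)=\Psi\bigl(L(\lambda,\eta)\bigr).$$

(1) Put $\Phi=\Psi\circ\Gamma$. Being exact, it preserves sums and intersections. It is surjective on submodules by Proposition \ref{finite-main}\,(i). We have $\Phi(X)=\Phi(X')$ if and only if $\Gamma$ kills $(X+X')/(X\cap X')$. Now apply Proposition \ref{finite-main}\,(ii).

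(2) This follows from Proposition \ref{finite-main}\,(iii).

(3) The group $W_0$ permutes $\Delta_+^K\setminus\Delta_+^{J_0}$. So neither the module nor the condition changes when $\lambda$ is replaced by an element of $W_0\cdot\lambda$. We may thus assume that $\lambda$ is antidominant. By (F3), the condition then says that $M_\fk(\lambda)$ is simple. In that case $M(R,\lambda)$ is simple by (1).

If $M_\fk(\lambda)$ is not simple, it contains a proper Verma submodule $M_\fk(\mu)$. By Lemma \ref{values}, $\Phi(M_\fk(\mu))\neq0$. This submodule of $M(R,\lambda)$ is proper, because the quotient surjects onto $\Phi(L_\fk(\lambda))\ne0$. Hence $M(R,\lambda)$ is not simple. This proves Theorem \ref{main2}. \qed

\medskip
For Corollary \ref{KL}, note that $y\cdot\Lambda$ is antidominant if and only if $y^{-1}\alpha_j<0$ for all $j\in J_0$. This means that $y$ is the longest element of $W_0y$. The corollary now follows from Theorem \ref{main2}\,(2) and (F4). \qed

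\section{Examples and Whittaker modules of higher order}

\subsection{Examples}

\begin{example}
Let $\g$ be affine and let $\eta$ be degenerate. Then $S=\emptyset$ and $\fk=\g$. At every noncritical level the right-hand side in Theorem \ref{main2}\,(2) is known for all weights \cite{KT2}. So all composition multiplicities of standard modules are known at these levels.

For $A_1^{(1)}$ and $\kappa\neq-2$, consider the module $M_{\widehat{\mathfrak{sl}_2}}(\lambda,0,\kappa,a)$ of \cite{ALZ}, where $\lambda\neq0$ now denotes $\eta(e(0))$. It becomes a standard module if we let $d$ act as $-L(0)$, and its $\widehat{\mathfrak{sl}_2}$--submodules are stable under $d$. Let $\mu$ be a corresponding weight and put $x=(\mu+\rho)(\alpha_1^\vee)$. Then $a=(x^2-1)/(4\kappa+8)$. Apply Theorem \ref{main2}\,(3) to the roots $\pm\alpha_1+m\delta$ and $m\delta$ with $m\geq1$. We find that the module is reducible if and only if
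$$4(\kappa+2)a+1=\bigl(n-m(\kappa+2)\bigr)^2\quad\text{for some } m,n\in\Z_{>0}.$$
A sufficient condition for simplicity, due to Christodoulopoulou, is recorded in \cite[Section 6]{ALZ}.
\end{example}

\begin{example}
Let $\g$ be hyperbolic and suppose that $J$ is not of finite type. A proper connected subdiagram which is not of finite type is affine, and together with any one of its neighbours it fills the whole diagram. Hence $K=\emptyset$, and every standard module is simple.

For instance, take $\g=E_{10}$ and $J=E_9$. Every simple non-degenerate Whittaker module over the affine Levi subalgebra, of any level, induces to a simple $E_{10}$--module. In contrast, a Verma module with dominant integral highest weight has infinite length.
\end{example}

\begin{example}
Let $\g=E_{11}$ and $J=E_9$. Then $K$ consists of the last vertex $i$ of the long arm, and $\fk$ is $\mathfrak{sl}_2$ up to a central summand. The module $M(R,\lambda)$ has length two if $\lambda(\alpha_i^\vee)\in\Z_{\ge0}$, and it is simple otherwise.
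\end{example}

\subsection{Whittaker modules of higher order}
Let $S\subset I$ be any connected subdiagram of affine type, with canonical central element $c$. Define $K$, $\m$, $\fs$ and $\fu^\pm$ from $S$ as before. Take a grading with $s_i=0$ for $i\notin S$, and let $F\in\fs[-q]$ and $\cW$ be as in Section \ref{general}.

\begin{theorem}\label{higher}
Assume that $[F',F]=c$ for some $F'\in\fs[q]$. Then $\Ind$ is fully faithful on $\cW$ and induces bijections on submodules. In particular, every simple $\m$--module containing a $\phi$--vector induces to a simple $\g$--module.
\end{theorem}

\begin{proof}
As in Lemma \ref{inj}, the eigenvalues of $\ad c$ on $\fu^-$ are positive. Suppose that $\ad F$ has a nonzero kernel on $\fu^-$. This kernel contains an eigenvector $y$ of $\ad c$, say with eigenvalue $\ell>0$. Then
$$\ad F\,(\ad F')^ny=-n\ell\,(\ad F')^{n-1}y,$$
so $(\ad F')^ny\ne0$ for all $n$. This is impossible, because $\ad F'$ is locally nilpotent on $\fu^-$. Now apply Theorem \ref{lattice} and Lemma \ref{W}\,(i).
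\end{proof}

In the untwisted case with the homogeneous grading, the hypothesis holds for $F=X\otimes t^{-q}$ whenever $X$ is not nilpotent. Indeed, $X$ is then not in the image of $\ad X$, which is the orthogonal complement of the centralizer of $X$. So there is $X'$ with $[X',X]=0$ and $(X'|X)\neq0$, and $F'$ can be taken proportional to $X'\otimes t^q$.

\subsection{Tensor products}
Kostant \cite{Ko} proved that the tensor product of a simple non-degenerate Whittaker module with a finite-dimensional module has finite length. The same leading term shows that this fails completely in infinite type.

\begin{proposition}\label{tensor}
Let $\g$ be indecomposable and not of finite type, and let $\eta$ be non-degenerate. Let $V$ be a Whittaker module and let $E$ be an integrable simple highest weight module with $\dim E>1$. Then the Casimir operator $\Omega$ has no eigenvector in $V\otimes E$. In particular, $V\otimes E$ has no simple submodule.
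\end{proposition}

\begin{proof}
Here $S=I$. Let $F$ be as in Section \ref{inject} and let $h$ be as in the proof of Lemma \ref{inj}. If $\Lambda$ is the highest weight of $E$, then every eigenvalue of $h$ on $E$ is at least $\Lambda(h)>0$. So that proof shows that $F$ is injective on $E$.

The module $V\otimes E$ is restricted and belongs to $\cW$. A nonzero eigenspace of $\Omega$ is a submodule, so it contains a Whittaker vector $v$. On such a vector, $\Omega v=(\Omega_0+2F)v$ for some $\Omega_0\in U(\h)$ \cite[\S2.5]{K}.

Let $E_n$ be the sum of the weight spaces $E_{\Lambda-\beta}$ with $\beta$ of height $n$. Write $v=\sum_{n\le t}v_n$ with $v_n\in V\otimes E_n$ and $v_t\neq0$. The component of $\Omega v$ in $V\otimes E_{t+1}$ is $2(1\otimes F)v_t\neq0$. Hence $v$ is not an eigenvector, a contradiction. The last assertion follows because $\Omega$ acts by a scalar on any simple submodule.
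\end{proof}

\end{document}
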